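\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\yy}{\mathbf y}
\newcommand{\YY}{\mathbf Y}
\newcommand{\WW}{\mathbf W}
\newcommand{\FF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
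\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\GC}{\Gamma_{\rm C}}
\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\T}{{\rm T}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Nonexistence for viscoelastic contact with Coulomb friction]{Nonexistence of quasistatic evolutions for viscoelastic contact with arbitrarily small Coulomb friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quasistatic evolution of a three-dimensional Kelvin--Voigt body in unilateral contact with a rigid support, with Coulomb friction. Solutions are known to exist for all data of finite energy once the pressure in the friction law is regularized. We prove that the regularization cannot be removed. For every homogeneous isotropic body with a single relaxation time and a flat contact face, and for every sufficiently small positive friction coefficient, there are an admissible initial displacement and a time-continuous load, both of finite energy, for which the problem with the local Coulomb law has no weak solution on any time interval.

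We construct an arc of instantaneous sliding states, and a sequence of small asperities which would force any solution to oscillate infinitely fast between two of them.
\end{abstract}
\maketitle

\section{\bf Introduction}

This paper concerns the solvability of the basic model of frictional contact in viscoelasticity, which couples the Signorini conditions on the displacement with the Coulomb law on the velocity. This model is the mechanical core of the systems for adhesive contact studied by Bonetti, Bonfanti and Rossi in \cite{bbr5,bbr6,bbr7}.

\paragraph{\bf A PDE system for contact with friction.}
A body occupies $\Omega\subset\R^3$, is clamped on $\GD$, and may touch a rigid support on $\GC$. When inertia is neglected, its displacement $\uu$ satisfies
\begin{subequations}\label{sys}
\begin{align}
&-\dive\boldsymbol\sigma=\FF,\qquad \boldsymbol\sigma=K_e\varepsilon(\uu)+K_v\varepsilon(\partial_t\uu)&&\text{in }\Omega,\\
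&\uu=\mathbf 0\ \text{ on }\GD,\qquad \boldsymbol\sigma\mathbf n=\mathbf 0\ \text{ on }\GN,\\
&u_{\rm N}\le0,\quad\sigma_{\rm N}\le0,\quad u_{\rm N}\sigma_{\rm N}=0&&\text{on }\GC,\label{sig}\\
&|\sigma_\T|\le\fc|\sigma_{\rm N}|,\quad \sigma_\T\cdot\partial_tu_\T=-\fc|\sigma_{\rm N}||\partial_tu_\T|&&\text{on }\GC.\label{coul}
\end{align}
\end{subequations}
Here $K_e$ and $K_v$ are the elasticity and viscosity tensors, the subscripts N and T denote normal and tangential components, and $\fc>0$ is the friction coefficient.

The available existence results for viscoelastic bodies modify one of the conditions \eqref{sig}--\eqref{coul}. Following \textsc{Duvaut} \cite{duvaut}, one may replace $\sigma_{\rm N}$ in \eqref{coul} by $\mathcal R(\sigma_{\rm N})$, with $\mathcal R$ a smoothing operator. This is done in \cite{bbr5,bbr6,bbr7,ks}. In particular, \cite{bbr7} obtains global solutions, with adhesion and thermal effects, for every admissible initial displacement in the energy space $\WW$ and every load in $L^2(0,T;\WW')$, and points out that the difficulties of the local law are unresolved even without adhesion. Alternatively, one may penalize \eqref{sig}, or impose it on the velocity as in the dynamic theory of \textsc{Eck} and \textsc{Jaru\v sek}, see \cite{ejk}.

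For purely elastic bodies the local law is tractable when $\fc$ is small and the data are somewhat more regular: see \cite{njh,ejk} for the static problem and \cite{andersson} for the quasistatic one. \textsc{Ballard} and \textsc{Iurlano} \cite{bi2} removed the smallness condition for the plane isotropic incremental problem. The published examples of nonexistence that we know of need large friction. They concern finite-dimensional rate problems \cite{klarbring} (see also \cite{bi3}) and the steady sliding of anisotropic bodies \cite{bi2}. One might therefore expect \eqref{sys} to be solvable at least for small $\fc$.

\paragraph{\bf A nonexistence result for system \eqref{sys}.}
Our main result, Theorem \ref{thm:main}, shows that this is false in the energy class. Given a homogeneous isotropic body with $K_e$ proportional to $K_v$ and with a flat contact face, for \emph{every} sufficiently small $\fc>0$ there are data in the class of \cite{bbr7} for which \eqref{sys} has no solution, even locally in time.

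The mechanism is the following. Given $\uu(t)$, the velocity solves a static frictional problem, so \eqref{sys} is a differential inclusion. We arrange that the possible velocities form a curved arc. A sequence of asperities then confines every solution to ever thinner neighbourhoods of one path, whose velocity is the midpoint of a chord of the arc and is not admissible.

\paragraph{\bf Analytical difficulties.}
\begin{enumerate}
\item[1)] We must control \emph{all} weak solutions, whose pressures are a priori only measures and whose contact sets are unknown. This is done by potential theory in \underline{Section \ref{s:red}}, after the statement of the result in \underline{Section \ref{s:main}}.
\item[2)] The static problem must degenerate although $\fc$ is small. In \underline{Section \ref{s:deg}} we let the sliding direction alternate in thin stripes. The pressure induced by the transition layers has a logarithmically large effect, which compensates for the smallness of $\fc$.
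\item[3)] The asperities are arbitrarily weak, so we need an exact continuum of states. It is built in \underline{Section \ref{s:arc}} by infinitely many corrections, summable in the energy space.
\end{enumerate}
The asperities are introduced in \underline{Section \ref{s:proof}}. The Appendix contains the auxiliary lemmas.

Some of these ideas have precedents. The role of totally disconnected solution sets in the solvability of implicit differential equations was identified in \cite{bg}. Connected nonconvex sets of equilibria underlie the nonexistence examples for stochastic games in \cite{lm,levy}. That homogenized friction differs from averaged friction, because of the elastic coupling, was shown in \cite{bi1}. The iteration of Section \ref{s:arc} keeps a positive defect at every stage, as in \cite{nash}.

\section{\bf Main result}\label{s:main}

\subsection{Setup}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with $\partial\Omega=\overline\GD\cup\overline\GN\cup\overline\GC$, where the three parts are disjoint and relatively open and $\GD\neq\emptyset$. We set
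\[
\WW=\{\vv\in H^1(\Omega;\R^3):\vv=\mathbf 0\text{ on }\GD\},\qquad b(\uu,\vv)=\int_\Omega K_v\varepsilon(\uu):\varepsilon(\vv)\dd x .
\]
The coordinate vectors of $\R^2$ are $\ii,\jj$, and $v^\perp$ is the rotation of $v$ by $\pi/2$. We write $\Dir$ for the subdifferential of the Euclidean norm of $\R^2$, and $\dir v=v/\sqrt{v\cdot v}$. The latter is holomorphic and bounded by $2$ on
\begin{equation}\label{cone}
\{v\in\mathbb C^2:|\mathrm{Im}\,v|<\tfrac14|\mathrm{Re}\,v|\}.
\end{equation}

\subsection{Assumptions}
\begin{hypothesis}\label{h:1}
$\GC$ is a nonempty Lipschitz domain of the plane $\{x_3=0\}$. In a neighbourhood of $\overline\GC$ which does not meet $\GD$, the set $\Omega$ coincides with $\{x_3>0\}$.
\end{hypothesis}
\begin{hypothesis}\label{h:2}
$K_v$ is constant, isotropic and positive definite, and $K_e=\kappa K_v$ with $\kappa>0$.
\end{hypothesis}
Thus on $\GC$ the gap is $u_3=-u_{\rm N}$, and $u_\T=(u_1,u_2)$.

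\subsection{Variational formulation of the problem and main result}
\begin{problem}\label{prob}
Let $\FF\in L^2(0,T;\WW')$, and let $\uu_0\in\WW$ satisfy $u_{0,3}\ge0$ on $\GC$. Find $\uu\in H^1(0,T;\WW)$ with $\uu(0)=\uu_0$ such that for a.a.\ $t\in(0,T)$ there is $p\in H^{1/2}(\GC)'$ with
\begin{gather}
u_3\ge0\ \text{ on }\GC,\qquad p\ge0,\qquad\langle p,u_3\rangle=0,\\
b(\partial_t\uu+\kappa\uu,\vv-\partial_t\uu)-\langle p,v_3-\partial_tu_3\rangle+\fc\langle p,|v_\T|-|\partial_tu_\T|\rangle\ge\langle\FF,\vv-\partial_t\uu\rangle\label{vi}
\end{gather}
for all $\vv\in\WW$.
\end{problem}
Such a $p$ is a Radon measure on $\overline\GC$ vanishing on sets of zero capacity, and $H^{1/2}(\GC)$ maps continuously into $L^1(p)$ through quasi-continuous representatives. By the Hahn--Banach theorem, \eqref{vi} means that there is a Borel field $e$, with $e\in\Dir(\partial_tu_\T)$ $p$-a.e., such that
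\begin{equation}\label{eq}
b(\partial_t\uu+\kappa\uu,\vv)=\langle\FF,\vv\rangle+\int(v_3-\fc\,e\cdot v_\T)\dd p\qquad\text{for all }\vv\in\WW.
\end{equation}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{h:1}--\ref{h:2}. There is $\fc_0>0$ such that for every $\fc\in(0,\fc_0)$ there exist
\[
\uu_0\in\WW\ \text{ with }u_{0,3}\ge0\text{ on }\GC,\qquad\FF\in C^0([0,\infty);\WW'),
\]
for which Problem \ref{prob} has no solution for any $T>0$. The quantities $\|\uu_0\|_\WW$ and $\sup_t\|\FF(t)\|_{\WW'}$ can be taken arbitrarily small.
\end{theorem}

\begin{remark}
The theorem also applies to the isothermal version of the irreversible adhesive system of \cite{bbr7}, with $\mathcal R$ replaced by the identity. Indeed, if the adhesion parameter $\chi$ vanishes initially, the constraints $\chi\ge0$ and $\partial_t\chi\le0$ give $\chi\equiv0$. Our data have finite energy but are not smooth in space. We make no claim for smooth data, for plane problems, or for models with inertia or thermal expansion.
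\end{remark}

\paragraph{\bf Outline of the proof.}
We press a small disc $E\subset\GC$ against the support, and show that every solution is in contact on $E$ and, elsewhere, at most on some asperities (Proposition \ref{p:contact}). The sliding velocity on $E$ then solves a nonlinear integral equation. For a suitable tangential load this reduces to a scalar equation $\Phi_0(s)=\alpha$, in which $\Phi_0$ has a degenerate critical point (Proposition \ref{p:deg}). We correct the load so that $\Phi_0$ is constant on an interval, and so that the normal velocities at four points outside $E$ are prescribed functions of $s$ (Proposition \ref{p:arc}). Asperities accumulating at these points then force both $s=0$ and $|s|=a>0$ at almost every time.

The parameters are chosen in this order: a tolerance $\delta$, the coefficient $\fc$, the length $a$, the size $\rho_1$ of the asperities. Each is small in terms of the preceding ones. Constants $C_0$ are independent of all four, while constants $C$ may depend on those already fixed.

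\section{\bf Reduction to the contact surface}\label{s:red}

\subsection{The boundary operators}
A vector measure $\mathbf r$ with $|\mathbf r|\in H^{1/2}(\GC)'$ \emph{generates} the velocity $\yy\in\WW$ defined by $b(\yy,\vv)=\int\vv\cdot\dd\mathbf r$. On $\overline\GC$, $\yy$ is quasi everywhere the potential of $\mathbf r$ for the Boussinesq--Cerruti kernel \cite[Ch.~3]{johnson} plus a smooth kernel. This follows by cutting off the half-space solution and using elliptic regularity at the flat boundary.

We place the origin in $\GC$, magnify the plane by the factor $1/\fc$, and change the unit of force. Let $B_r$ be the disc of radius $r$ centred at $0$. For small $\fc$ we have $\overline B_{30}\subset\GC$ and
\begin{equation}\label{pot}
y_3=Gr_3+\beta K\cdot r_\T+(\mathbf H\mathbf r)_3,\qquad y_\T=G_\T r_\T-\beta Kr_3+(\mathbf H\mathbf r)_\T .
\end{equation}
Here $G$, $K$, $G_\T$ are the convolutions with
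\[
\frac1{2\pi|x|},\qquad\frac{\hat x}{2\pi|x|},\qquad\frac{I+\nu'\hat x\otimes\hat x}{2\pi|x|}\qquad(\hat x=x/|x|),
\]
$\nu\in(-1,\frac12)$ is the Poisson ratio of $K_v$, and
\[
\nu'=\frac\nu{1-\nu}>-\frac12,\qquad\beta=\frac{1-2\nu}{2(1-\nu)}\in\Big(0,\frac34\Big).
\]
The kernel of $\mathbf H$ is $O(\fc)$ together with all its derivatives. We have $G=|D|^{-1}$ and $K=GR$, where $R$ is the Riesz transform, with symbol $-ik/|k|$. We set
\[
\epsilon=\beta\fc,\qquad E=B_1,\qquad d(x)=\big|1-|x|\big| .
\]
A superscript $\circ$ refers to the half-space, that is, to $\mathbf H=0$. The next two lemmas hold in that case too, and are proved in the Appendix.

\begin{lemma}\label{l:punch}
For $\varphi\in W^{1,4/3}(E)$, exactly one $p\in L^{4/3}(E)$ is such that $(0,p)$ generates a velocity with $y_3=\varphi$ on $E$, and $\|p\|_{L^{4/3}}\le C_0\|\varphi\|_{W^{1,4/3}}$. If $\varphi\in C^\infty(\overline E)$, then $p$ is smooth in $E$ and $|p|\le C_0\|\varphi\|_{C^2}d^{-1/2}$. The function $p_0$ corresponding to $\varphi=1$ is comparable to $d^{-1/2}$.
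\end{lemma}

Let $\yy^0$ be generated by $(0,p_0)$. For $q\in L^{4/3}(E;\R^2)$, define $\mathcal Pq\in L^{4/3}(E)$ by requiring that $(q,-\mathcal Pq)$ generate a velocity with $y_3=0$ on $E$. If $q=p_0\fq$, we denote this velocity by $\bS\fq$ and its tangential part on $E$ by $\sS\fq$, and we put $\sP\fq=p_0^{-1}\mathcal Pq$. We use the spaces
\[
\sL^q=L^q(E;d^{-9/10}\dd x),\qquad\cC=C^{0,\gamma}(\overline E;\R^2),\qquad\mathbf C=C^{0,\gamma}(\overline B_{30};\R^3),\qquad\gamma=\tfrac1{50},
\]
complexified when needed. The norms of $\sL^q$ and $\cC$ are $\|\cdot\|_q$ and $\|\cdot\|$. From now on, transposes refer to the pairing $\langle u,v\rangle=\int_Eu\cdot v\,p_0\dd x$.

\begin{lemma}\label{l:ops}
The following hold uniformly for small $\fc$.
\begin{enumerate}
\item[(a)] $\mathcal P$ is bounded on $L^{4/3}(E)$, and $\sP,\sP^*$ are bounded on $\sL^q$ for $\frac52\le q\le160$. The operators $\mathcal P-\beta R\,\cdot$ on $L^{4/3}(E)$ and $\sP^*+\beta R$ on $\sL^q$ are bounded into $C^\infty(E)$.
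\item[(b)] $p_0\sL^{5/2}\subset L^{4/3}(E)$. The operator $\bS:\sL^{5/2}\to C^{0,2\gamma}(\overline B_{30})$ is bounded and tends to $\bS^\circ$ in norm as $\fc\to0$. Moreover, $\sS$ is symmetric.
\end{enumerate}
\end{lemma}

For a field $e$ on $E$ with $|e|\le2$ we define, by Neumann series,
\[
\varpi[e]=(I-\fc\sP e)^{-1}1,\qquad\cQ(e)=e\,\varpi[e],\qquad\cJ_e=(I-\fc e\sP)^{-1}.
\]
Thus $p_0\varpi[e]$ is the pressure under $E$ when $y_3=1$ there and the sliding direction is $e$. Subtracting the equations for $e$ and $\tilde e$ gives
\begin{equation}\label{diffQ}
\cQ(\tilde e)-\cQ(e)=\cJ_e\big(\varpi[\tilde e](\tilde e-e)\big).
\end{equation}

\subsection{The contact set of a weak solution}
We take $\FF(t)=b(\mathbf f(t),\cdot)$ with $\mathbf f\in C^0([0,\infty);\WW)$. By \eqref{eq},
\begin{equation}\label{duh}
\uu=\exp(-\kappa t)\uu_0+\cI[\mathbf f+\yy],\qquad\cI[\mathbf h](t):=\int_0^t\exp(-\kappa(t-\tau))\mathbf h(\tau)\dd\tau,
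\end{equation}
where $\yy\in L^2(0,T;\WW)$ is generated by $(-\fc e,1)p$. Let $A_i$ be countably many closed discs in the annulus $\mathsf A=\{22<|x|<29\}$, whose radii have sum at most $\fc$. We assume that, quasi everywhere on $\overline\GC$,
\begin{equation}\label{data}
\begin{gathered}
|f_3|\le2,\qquad f_3=-1\ \text{ on }B_2,\\
u_{0,3}=0\ \text{ on }E,\qquad u_{0,3}=\min\{d^{1/4},1\}\ \text{ outside }E\cup\textstyle\bigcup_iA_i .
\end{gathered}
\end{equation}

\begin{proposition}\label{p:contact}
Let $\fc$ be small and assume \eqref{data}. For every solution of Problem \ref{prob} there is $T_0>0$ such that the following holds for a.a.\ $t<T_0$. We have
\begin{equation}\label{oncontact}
y_3=-f_3\qquad p\text{-a.e.}
\end{equation}
The measure $p$ is the sum of a function in $L^{4/3}(E)$ and of a measure $p_A$ carried by $\bigcup_iA_i$, and $p(A_i)\le C_0\,\mathrm{radius}(A_i)$. Let $m$ be the mass of $p_A$. Let $\yy^A$ be generated by $(-\fc e,1)p_A$ together with the normal traction on $E$ for which $y^A_3=0$ on $E$. Then
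\begin{equation}\label{repr}
\big\|\yy-\yy^0-\yy^A+\fc\,\bS\cQ(e)\big\|_{\mathbf C}\le C_0\,\fc\,m .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: first bounds.} Let $\uu$ be differentiable at $t$. Since $u_3(t\pm\tau)\ge0=u_3(t)$ $p$-a.e., we have $\partial_tu_3(t)=0$ $p$-a.e., which gives \eqref{oncontact}. The mass of $p$ is at most $C\|\yy\|_\WW$, and $|K\cdot(ep)|\le Gp$. Hence $Gp\le C(1+\|\yy\|_\WW)$ $p$-a.e., and then everywhere by the Maria--Frostman maximum principle \cite[Ch.~I]{landkof}. So $\sup|y_3|$ is integrable in time. By \eqref{duh} and \eqref{data}, for small $t$ the measure $p$ is carried by $B_{3/2}\cup\bigcup_iA_i$. Then \eqref{pot} gives $y_3\ge\frac12Gp$ on $B_{30}$, so $Gp\le4$ $p$-a.e. This bounds $p(A_i)$ as claimed, and also $p(B_{3/2})\le C_0$. On $\overline B_{20}$ we may therefore write
\[
y_3=v+\tilde v,\qquad v(x)=\int_{B_{3/2}}\frac{1-\epsilon\,e(x')\cdot\widehat{(x-x')}}{2\pi|x-x'|}\dd p(x'),\qquad\|\tilde v\|_{C^2}\le C_0\fc .
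\]

\emph{Step 2: no detachment on $E$.} We claim that $y_3\le1$ on $B_{20}$. By Lusin's theorem and the continuity principle \cite[Ch.~I]{landkof}, $p|_{B_{3/2}}$ is the increasing limit of its restrictions $p_n$ to compact sets on which $v+\tilde v=1$, with $Gp_n$ continuous. Define $v_n$ like $v$, with $p_n$ in place of $p$. Both $v_n$ and $2Gp_n-v_n$ are lower semicontinuous, so $v_n$ is continuous.

On $\operatorname{supp}p_n$ we have $v_n+\tilde v\le1$. This bounds the mass of $p_n$ by $6\pi+C_0\fc$, and so $v_n\le\frac12$ on $\partial B_{20}$. Suppose that $\max_{\overline B_{20}}(v_n+\tilde v)>1$. The maximum is then attained at an interior point $x\notin\operatorname{supp}p_n$. In the punctured plane $\Delta|x|^{-1}=|x|^{-3}$, and $x/|x|^2$ is harmonic. Hence
\[
\Delta v_n(x)=\int\frac{\dd p_n(x')}{2\pi|x-x'|^3}\ge\frac{v_n(x)}{2\cdot22^2}>|\Delta\tilde v(x)|,
\]
a contradiction. The claim follows by monotone convergence. Since $u_3\ge0$ and $u_3=\cI[y_3-1]$ on $E$, we obtain $y_3=1$ a.e.\ on $E$, for a.a.\ small $t$.

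\emph{Step 3: no contact near $E$.} By homogeneity and rotation invariance, $|x|^{-1}$ and $x/|x|^2$ are multiples of the convolutions of $|x|^{-3/2}$ with $|x|^{-3/2}$ and with $x|x|^{-5/2}$, respectively. For small $\epsilon$, therefore, $v$ is the convolution of $|x|^{-3/2}$ with a nonnegative function. Riesz's inequality \eqref{riesz} gives
\[
v(x)\ge\int_EP_{1/2}(x,y)(1-\tilde v(y))\dd y\qquad(1<|x|<2).
\]
The formula for $P_{1/2}$ shows that the integrals of $|x-y|$ and of $|y|^{-3/2}-1$ against $P_{1/2}(x,y)\dd y$ are $O(d(x)^{1/4})$. The equality case $z=0$ of \eqref{riesz} then gives $\int_EP_{1/2}(x,y)\dd y=1+O(d(x)^{1/4})$. Thus
\begin{equation}\label{edge}
0\le1-y_3\le C_0d^{1/4}\qquad\text{on }B_2\setminus E .
\end{equation}
By \eqref{duh}, $u_3\ge(\exp(-\kappa t)-C_0t)d^{1/4}$ there. So $p(B_2\setminus\overline E)=0$ for small $t$.

\emph{Step 4: the pressure on $E$.} Let $p_\tau$, $q_\tau$, $v_\tau$ be the mollifications at scale $\tau$ of $p|_{\overline E}$, $ep|_{\overline E}$, $v$. Then $|q_\tau|\le p_\tau$ and $Gp_\tau=v_\tau+\epsilon K\cdot q_\tau$. The gradient of $v_\tau$ is bounded on $B_{1-\tau}$, and by \eqref{edge} it is $O(\tau^{-3/4})$ on $B_{1+\tau}\setminus B_{1-\tau}$. So $v_\tau$ is bounded in $W^{1,4/3}(B_{1+\tau})$. Lemma \ref{l:punch} for the half-space, rescaled to $B_{1+\tau}$, gives
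\[
\|p_\tau\|_{L^{4/3}}\le C_0+C_0\epsilon\|p_\tau\|_{L^{4/3}} .
\]
Hence $p|_{\overline E}\in L^{4/3}(E)$. The normal traction on $E$ in the definition of $\yy^A$ has the form $p_0\varpi_A$ with $|\varpi_A|\le C_0m$. Since $y_3=1$ on $E$, we have $p=p_0(1+\varpi_A)+\fc\mathcal P(ep)$ there. This equation has only one solution in $L^{4/3}(E)$. Therefore $ep=p_0(\cQ(e)+\cJ_e(e\varpi_A))$, and \eqref{repr} follows.
\end{proof}

\section{\bf A degenerate sliding state}\label{s:deg}

\subsection{A model equation}
For $\xi\in\R^2$ let
\[
g(\xi)=\sum_\pm\Big(\big|\xi+(1,\pm\tfrac12)\big|-\big|\xi+(-1,\pm\tfrac12)\big|\Big),\qquad g_1=\partial_1g(0)=8/\sqrt5 .
\]
This function is odd in $\xi_1$, even in $\xi_2$, and bounded by $4$. For $\xi_1\ne0$ the triangle inequality gives
\begin{equation}\label{sub}
\frac{|g(\xi)|}{|\xi_1|}=\sum_\pm\frac4{|\xi+(1,\pm\frac12)|+|\xi+(-1,\pm\frac12)|}<\sum_\pm\frac2{\sqrt{1+(\xi_2\pm\frac12)^2}}\le g_1 .
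\end{equation}
The last step uses Cauchy--Schwarz and
\[
\sum_\pm\frac1{1+(\xi_2\pm\frac12)^2}=\frac{2(\frac54+\xi_2^2)}{(\frac54+\xi_2^2)^2-\xi_2^2}\le\frac85 .
\]
From \eqref{sub} and $\partial_1^3g(0)<0$ we get
\begin{equation}\label{taylor}
g(\xi)=g_1\xi_1(1-\alpha_1\xi_1^2-\alpha_2\xi_2^2)+O(|\xi|^5),\qquad\alpha_1>0,\quad\alpha_2\ge0 .
\end{equation}

By the proof of Lemma \ref{l:ops}, the kernel of $\sS^\circ$ with respect to $p_0^\circ\dd x$ differs by a locally bounded function on $E\times E$ from the convolution kernel of $G_\T+\beta^2KR\,\cdot$, which is
\[
\frac{(1-\beta^2)I+(\nu'+\beta^2)\hat x\otimes\hat x}{2\pi|x|}.
\]
Fix a square $Q$ centred at $0$, with sides parallel to the axes, so small that the $(1,1)$ entry of the kernel of $\sS^\circ$ is positive on $\overline Q\times\overline Q$. Put
\[
\cA\xi=c_0g_1\sS^\circ(1_Q\xi_1\ii).
\]
The map $\xi_1\mapsto(\cA\xi)_1$ is compact, symmetric and positivity improving on $L^2(Q;p_0^\circ\dd x)$. We choose $c_0>0$ so that its norm is $1$. Then $1$ is a simple eigenvalue, and there is $U=\cA U\in\cC\cap H^{1/2}(E)$ with $U_1>0$ on $\overline Q$. We set
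\[
\ell(\xi)=\int_QU_1\xi_1p_0^\circ\dd x,\qquad\Pi\xi=\xi-\ell(\xi)U,
\]
and normalize $U$ by $\ell(U)=1$. Then $\ell\cA=\ell$, and $I-\Pi\cA$ is invertible on $\cC$. Taking norms in $L^2(Q;p_0^\circ\dd x)$ and using \eqref{sub}, we see that
\begin{equation}\label{model}
\xi=c_0\sS^\circ(1_Qg(\xi)\ii)\quad\text{has only the real solution }\xi=0 .
\end{equation}

Given points $x^1,\dots,x^4\in\mathsf A$, we define five outputs, numbered from $0$ to $4$:
\[
\cO\fq=\big(-\ell(\sS\fq),\,(\bS\fq)_3(x^1),\dots,(\bS\fq)_3(x^4)\big).
\]
If a force $\fh$ is added to the linearized model, the total force is
\[
\hat\fh=\fh+c_0g_11_Q\zeta_1\ii,\qquad\zeta=(I-\Pi\cA)^{-1}\Pi\sS^\circ\fh=\Pi\sS^\circ\hat\fh .
\]
Only the values of $\zeta$ on $Q$ enter $\hat\fh$. So the definition extends to the case in which $p_0^\circ\fh$ is a point force at $z\in E\setminus\overline Q$, continuously in $z$. Hence $\cO^\circ\hat\fh=\int_E\psi^\circ\fh\,p_0^\circ\dd x$ for a $5\times2$ matrix field $\psi^\circ$ which is continuous on $E\setminus\overline Q$. Since $\ell\cA\zeta=0$ and $\sS^\circ$ is symmetric, row $0$ of $\psi^\circ$ is $-U/(c_0g_1)$.

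\begin{lemma}\label{l:points}
Let $N=(\bS^\circ(1_QU_1\ii))_3$. There are $x^1,\dots,x^4\in\mathsf A$, points $z_1,\dots,z_5\in E\setminus\overline Q$ with $U^k:=U(z_k)\neq0$, and $h_1,\dots,h_5\in C_c^\infty(Q)$ such that:
\begin{enumerate}
\item[(a)] $N(x^1),N(x^2)>0$ and $N(x^3),N(x^4)<0$;
\item[(b)] the vectors $X_k=-\psi^\circ(z_k)U^k/|U^k|$ are the columns of an invertible matrix $X$;
\item[(c)] the vectors $\int_Qh_k\,D^3g(0)[\ii,U,U]\,\psi^\circ\ii\,p_0^\circ\dd x$ form a basis of $\R^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a vector measure with compact support in $E$, and put $u=1_{E^c}R\cdot q$. In the half-space, the normal velocity generated by $(q,-\mathcal P^\circ q)$ is $\beta G(u-\mathcal Bu)$, where $\mathcal B$ is the balayage operator of the Appendix. It is real analytic outside $\overline E$ and vanishes on $E$. If it vanishes on $\mathsf A$, it vanishes a.e., and so $u=0$. The Newtonian potential of $\dive q$ in $\R^3$ is even in $x_3$, and then has zero Cauchy data on $\{|x|>1,\ x_3=0\}$. It therefore vanishes for $x_3>0$, and $\dive q=0$.

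In particular $N\not\equiv0$ on $\mathsf A$. By reflection symmetry $N$ is odd in $x_1$, so (a) holds on a nonempty open subset of $\mathsf A^4$.

Take distinct $z_k\notin\overline Q$ with $U(z_k)\ne0$, and linearly independent $h_k\ge0$. Consider the two five-dimensional spaces of forces $p_0^\circ\fh$ spanned by the $U^k\delta_{z_k}$ and by the $p_0^\circ h_kD^3g(0)[\ii,U,U]\ii$. Note that $D^3g(0)[\ii,U,U]<0$ on $Q$, by \eqref{taylor}. On either space, $\dive(p_0^\circ\hat\fh)=0$ implies $\fh=0$. For the first this is clear. For the second, $\hat\fh$ is parallel to $\ii$ and compactly supported, so $\hat\fh=0$, whence $\zeta=0$ and $\fh=0$.

On either space, output $0$ is a nonzero functional. A basis of its kernel gives four normal velocities which are analytic and linearly independent on $\mathsf A$. The determinant of their values at $(x^1,\dots,x^4)$ is nonzero on a dense open subset of $\mathsf A^4$. Intersecting the three open sets proves the lemma.
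\end{proof}

We now fix the tolerance $\delta>0$; it will be subject to finitely many conditions of the form $C_0\delta\le1$. We choose ten disjoint closed discs $Z_k^\pm\subset E\setminus\overline Q$ on which $|U-U^k|+|\psi^\circ-\psi^\circ(z_k)|<\delta$. We also choose a smooth unit field $e^b$ on $\overline E$ with $e^b=\pm\dir(U^k)^\perp$ on $Z_k^\pm$.

\subsection{Realization of the model by Coulomb friction}
Given a real field $V$ with $|V|\ge1$, we call $(\xi,e)$ \emph{admissible} if either $\xi\in\cC$ is real and $e\in\Dir(V+\xi)$ a.e., or $\xi\in\cC$ is complex, $\|\xi\|\le\frac1{10}$ and $e=\dir(V+\xi)$.

\begin{proposition}\label{p:lam}
For every small $\fc$ there are $\sigma\in(0,\fc)$, $\cQ_*\in\sL^{5/2}$ and a Lipschitz field $V$ on $\overline E$, with $|V|\ge1$ and equal to a constant positive multiple of $e^b$ on the $Z_k^\pm$, with the following properties. For admissible pairs with $\|\xi\|\le\sigma^{-2}$, the functions
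\[
\sigma^{-1}\bS\big(\cQ_*-\cQ(e)\big)
\]
are bounded by $C_0$ in $\mathbf C$. As $\fc\to0$ they converge to $\bS^\circ(1_Qg(\xi)\ii)$ in $\mathbf C$, uniformly for $\xi$ in bounded sets.
\end{proposition}

\begin{proof}
\emph{Step 1: a cell problem.} Put
\[
L=\fc^{-1/2},\qquad\varrho=\exp(-\fc^{-2}),\qquad\sigma=\tfrac2\pi\epsilon\varrho\log(1/\varrho).
\]
On $\R/\mathbb Z$ let $\chi(\tau)=\operatorname{sgn}\sin2\pi\tau$, $J_+=[0,2L\varrho]$, $J_-=\frac12+J_+$ and $J=J_+\cup J_-$. On $J_\pm$, let $\mathsf v(\tau)$ run with speed $1/\varrho$ through the two segments $(\pm1,\frac12)+[0,L]\jj$ and $(\pm1,-\frac12)+[0,L]\jj$. For a vector $\xi$, real or of modulus at most $\frac1{10}$, set
\[
\mathsf e(\tau,\xi)=\dir(\mathsf v(\tau)+\xi)\ \text{ on }J,\qquad\mathsf e(\tau,\xi)=\chi(\tau)\ii\ \text{ off }J .
\]
Let $\mathcal H$ be the periodic Hilbert transform. Let $\mathsf p\in L^2(0,1)$ be the unique solution of $\mathsf p=1+\epsilon\mathcal H(\mathsf e_2\mathsf p)$, and put $\bar e(\xi)=\int_0^1\mathsf e\,\mathsf p\dd\tau$. Since $\mathsf e_2=0$ off $J$, we have $\|\mathsf p-1\|_{L^2}\le C_0\epsilon|J|^{1/2}$. Hence
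\[
\bar e(\xi)=\ii\int_0^1\chi\,\mathsf p\dd\tau+O(|J|)=-\epsilon\,\ii\int_J(\mathcal H\chi)\,\mathsf e_2\,\mathsf p\dd\tau+O(|J|).
\]
Now $\mathcal H\chi=\frac2\pi\log|\tan\pi\tau|$, which on $J_\pm$ equals $\mp\frac2\pi\log(1/\varrho)+O(\log L)$ in quadratic mean. Also $\mathsf e_2=\varrho\,\partial_\tau|\mathsf v+\xi|$ on each segment, so
\[
\int_{J_+}\mathsf e_2\dd\tau-\int_{J_-}\mathsf e_2\dd\tau=\varrho\big(g(\xi+L\jj)-g(\xi)\big).
\]
Since $\epsilon|J|/\varrho$ and $|J|/\sigma$ are $O(\fc^{1/2})$, we obtain, uniformly in $\xi$,
\begin{equation}\label{eff}
\bar e(\xi)=-\sigma\big[(g(\xi)-g(\xi+L\jj))\ii+O(\fc^{1/2})\big].
\end{equation}
For $\xi\in\cC$ let $e^\xi=\bar e(\xi(x))$ on $Q$ and $e^\xi=e^b$ off $Q$. Let $\cQ_*=\cQ(1_{E\setminus Q}e^b)$. By \eqref{diffQ}, $\cQ(e^\xi)-\cQ_*=1_Q\bar e(\xi)+O(\fc\sigma)$ in $\sL^{5/2}$. The function $g(\cdot+L\jj)$ is bounded and tends to $0$ locally uniformly. So both assertions hold with $e^\xi$ in place of $e$.

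\emph{Step 2: homogenization.} Fix $\fc$. For $n\in\mathbb N$ consider the field which equals $ne^b$ off $Q$, and which on $Q$ equals $\mathsf v(nx_2)$ if $nx_2\in J$ and $n\chi(nx_2)\ii$ otherwise. Identifying $\R^2$ with $\mathbb C$, write it as $\exp\mathsf l$ with $\mathsf l$ piecewise smooth and $\mathrm{Re}\,\mathsf l\ge0$. Multiply $\mathsf l$ by a cutoff which vanishes near its jumps. This gives a Lipschitz field $V_n$ with $|V_n|\ge1$, which differs from the original one on a set of measure $o(1)$ disjoint from the $Z_k^\pm$.

Let $(\xi_n,e_n)$ be admissible for $V_n$, with $\xi_n\to\xi$ uniformly. Put $\mathsf e(x,\tau)=\mathsf e(\tau,\xi(x))$ on $Q$ and $\mathsf e(x,\tau)=e^b(x)$ off $Q$. Since $\mathsf v$ has constant speed, $|\mathsf v(nx_2)+\xi(x)|<\eta$ only on a set of measure $O(\eta)+o(1)$. Hence $e_n-\mathsf e(x,nx_2)\to0$ in measure.

Along a subsequence, $p_n=p_0\varpi[e_n]$ two-scale converges \cite{allaire} to some $p(x,\tau)$, square integrable in $\tau$, and $e_np_n$ two-scale converges to $\mathsf ep$. We test $p_n=p_0+\fc\mathcal P(e_np_n)$ with $\phi_n=\phi(x)\exp(2\pi iknx_2)$, where $\phi\in C_c^\infty(E)$ and $k\neq0$. By Fourier transform, $R\phi_n+i\operatorname{sgn}(k)\phi_n\jj\to0$ in $L^2\cap L^\infty(\R^2)$. The smoothing part of $\mathcal P$ contributes $o(1)$. Therefore
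\[
p-\bar p=\epsilon\mathcal H(\mathsf e_2p),\qquad\bar p:=\int_0^1p\dd\tau .
\]
By uniqueness for the cell problem, $\int_0^1\mathsf ep\dd\tau=e^\xi\bar p$. The weak limit of the equation is thus $\bar p=p_0+\fc\mathcal P(e^\xi\bar p)$. We conclude that $\cQ(e_n)\rightharpoonup\cQ(e^\xi)$ in $\sL^{5/2}$.

The operator $\bS:\sL^{5/2}\to\mathbf C$ and the embedding $\cC\subset C^0(\overline E)$ are compact, and $\bar e$ is continuous. Hence $\bS(\cQ(e)-\cQ(e^\xi))\to0$ as $n\to\infty$, uniformly over admissible pairs with $\|\xi\|\le\sigma^{-2}$. We take $V=V_n$ with $n$ so large that this difference has norm at most $\fc\sigma$.
\end{proof}

\subsection{The reduced equation}
For small $\theta=(\theta_0,\dots,\theta_5)$ we set
\[
V^0=V+\sum_{k=1}^5\theta_kh_k\ii,\qquad c_*=\frac{(1+\theta_0)c_0}\sigma,\qquad\fq(e)=c_*\big(\cQ(\dir V^0)-\cQ(e)\big).
\]
Given a pointwise law $e=\mathbf e(x,\xi)$, we consider the Lyapunov--Schmidt reduction
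\begin{equation}\label{LS}
\xi=sU+\Pi\sS\fq(e),\qquad\Phi(s)=(s,0,0,0,0)+\cO\fq(e).
\end{equation}
Thus $\ell(\xi)=s$ and $\xi=\sS\fq(e)+\Phi_0(s)U$. Primes denote derivatives in $s$.

We record how \eqref{LS} is linearized. For $|e|\le2$ and a symmetric matrix field $A\in\sL^{8/3}$, put
\[
\cM\zeta=-c_*\cJ_e(\varpi[e]A\zeta),\qquad\mathcal L\Xi=-c_*\sS\Pi^*(\varpi[e]A\cJ_e^*\Xi).
\]
By H\"older's inequality ($\frac25=\frac38+\frac4{160}$) and the resolvent identity, $\cM:\cC\to\sL^{5/2}$ is bounded, $\mathcal L:\cC\to\cC$ is compact, and
\begin{equation}\label{lip}
\cM\text{ and }\mathcal L\text{ are Lipschitz functions of }(e,A)\in\sL^{160}\times\sL^{8/3}\text{ on bounded sets.}
\end{equation}
With $A=\partial_\xi\mathbf e$, the derivative of $\xi\mapsto\fq(\mathbf e(\cdot,\xi))$ is $\cM$, by \eqref{diffQ}. The operator $\mathcal L$ is the transpose of $\cM\Pi\sS$. So if $I-\Pi\sS\cM$ is invertible, then $I-\mathcal L$ is injective, hence invertible. By reciprocity $\cO=\langle\Xi_\cO,\cdot\rangle$, where the rows of $\Xi_\cO$ belong to $\cC$. A variation $\dot{\mathbf e}$ of the law at fixed $s$ gives $(I-\cM\Pi\sS)\dot\fq=-c_*\cJ_e(\varpi[e]\dot{\mathbf e})$. Therefore
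\begin{equation}\label{var}
\dot\Phi=-c_*\langle\psi,\varpi[e]\dot{\mathbf e}\rangle,\qquad\psi=\cJ_e^*\Xi,\qquad\Xi=(I-\mathcal L)^{-1}\Xi_\cO .
\end{equation}

\begin{proposition}\label{p:deg}
Let $\mathbf 1=(1,\dots,1)$. There are $s_*,c>0$ such that, for every small $\fc$, one can choose $\theta$ as a continuous function of a small parameter $\lambda\ge0$ so that the following hold.
\begin{enumerate}
\item[(a)] For the law $\dir(V^0+\xi)$, equation \eqref{LS} has a holomorphic branch $\xi^0(s),\Phi^0(s)$, $|s|<s_*$, vanishing at $s=0$, with
\[
(\Phi_0^0)'(0)=-\lambda(X\mathbf 1)_0,\qquad(\Phi^0)''(0)=0,\qquad(\Phi^0_0)'''\ge c\ \text{ on }(-s_*,s_*).
\]
For $j\ge1$, $(\Phi^0_j)'(0)$ has the sign of $N(x^j)$.
\item[(b)] Let $e_*,A_*,\cM_*,\Xi_*,\psi_*$ be the values at $\lambda=0$, $s=0$. Then $\|\sS\cM_*-\cA\|<\delta$, and $\|(\xi^0)'(0)-U\|<\delta$ for $\lambda=0$. The concentric half of each $Z_k^\pm$ contains a set of positive measure on which $|\psi_*-\psi^\circ(z_k)|<2\delta$.
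\item[(c)] Let $\xi\in\cC$ be real, let $e\in\Dir(V^0+\xi)$ a.e., and let $\varepsilon=\|\xi-\sS\fq(e)\|$ be small. Then $s=\ell(\xi)$ satisfies $|s|<s_*$ and $\|\xi-\xi^0(s)\|+|\Phi_0^0(s)|\le C_0\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\xi_\theta=V^0-V$. On a fixed complex neighbourhood of $(\xi,\theta)=0$, the holomorphic maps $\bS\fq(\dir(V^0+\xi))$ converge uniformly, as $\fc\to0$, to
\[
(1+\theta_0)c_0\,\bS^\circ\big(1_Q(g(\xi_\theta+\xi)-g(\xi_\theta))\ii\big).
\]
This is Proposition \ref{p:lam}. Since $I-\Pi\cA$ is invertible, the implicit function theorem gives branches on a fixed neighbourhood of $(s,\theta)=0$. They converge with all derivatives to the branch of the limit problem.

In the limit problem with $\theta=0$, $\Phi$ is odd, $\xi'(0)=U$, $\Phi_0'(0)=0$ and $\Phi_j'(0)=c_0g_1N(x^j)$. By \eqref{taylor},
\[
\Phi_0'''(0)=-g_1^{-1}\int_QU_1\,D^3g(0)[U,U,U]\,p_0^\circ\dd x>0 .
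\]
The map $\theta\mapsto(\Phi_0'(0),\Phi''(0))\in\R^6$ vanishes at $0$. Its derivative in $\theta_0$ is $(-1,0)$. Since $D^2g(0)=0$, its derivative in $\theta_k$ is $(0,c_0v_k)$, where $v_k$ is the $k$-th vector of Lemma \ref{l:points}(c). So it is a local diffeomorphism. For small $\fc$ the corresponding map therefore takes the value $(-\lambda(X\mathbf 1)_0,0)$ at a point $\theta(\lambda)$, with $\theta(0)\to0$ as $\fc\to0$. This proves (a) and the first part of (b). Next,
\[
\langle\psi_*,\fh\rangle=\cO\big(I+\cM_*(I-\Pi\sS\cM_*)^{-1}\Pi\sS\big)\cJ_{e_*}\fh\longrightarrow\cO^\circ\hat\fh
\]
uniformly for $\|\fh\|_{5/2}\le1$. Hence $\psi_*\to\psi^\circ$ in measure, which completes (b).

In (c) we first have $\|\xi\|\le C_0/\sigma$, and then $\|\xi\|\le C_0$ by Proposition \ref{p:lam}. So $\xi$ solves the equation in \eqref{model} up to an error which is small with $\fc$, $\theta$ and $\varepsilon$. The right-hand side of that equation is continuous and compact, so $\|\xi\|$ is small. The local Lipschitz inverse in the implicit function theorem gives the estimate.
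\end{proof}

\section{\bf An arc of sliding states}\label{s:arc}

For small $a>0$ and $\tau\in[-3,3]$ we set
\begin{equation}\label{phis}
\begin{gathered}
\phi_1=\tau,\qquad\phi_2=\tau+a^2\tau^2,\qquad\phi_3=-\tau+a^2\tau^3,\\
\phi_4=-\tau-a^2\big(\tau^2+\tau^3+(\tau^2-1)^2\big).
\end{gathered}
\end{equation}
These functions are strictly monotone, and their sum is $-a^2(\tau^2-1)^2$.

\begin{proposition}\label{p:arc}
Let $\delta$, $\fc$ and $a$ be small, in this order. For a suitable $\lambda$ there are $V^\infty\in H^{1/2}(E;\R^2)$, $\alpha\in\R$, $\varepsilon_*>0$ and $\fq^\infty\in C^2([-3a,3a];\sL^{5/2})$ such that $\Phi(s)=(s,0,0,0,0)+\cO\fq^\infty(s)$ has the following properties.
\begin{enumerate}
\item[(a)] $\Phi_0$ is nondecreasing, and $\Phi_0=\alpha$ on $[-2a,2a]$.
\item[(b)] For $j=1,\dots,4$, $\Phi_j(a\tau)$ is a positive multiple of $\phi_j(\tau)$ plus a constant.
\item[(c)] Let $\xi,h\in\cC$ be real, with $\|h\|\le\varepsilon_*$, and suppose that
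\[
\xi=\sS\fq(e)+\alpha U+h,\qquad e\in\Dir(V^\infty+\xi)\ \text{ a.e.}
\]
Then $s=\ell(\xi)$ belongs to $[-3a,3a]$, and
\[
\|\fq(e)-\fq^\infty(s)\|_{5/2}\le C\|h\|,\qquad|\Phi_0(s)-\alpha-\ell(h)|\le C_0\delta\|h\| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We modify $V^0$ on successive generations of small patches. Each pair of patches adds a smoothed step to $\Phi$. In this proof $\fc$ is fixed, $C$ is independent of $a$ and of the generation $n$, and $o(\cdot)$ refers to $a\to0$, uniformly in $n$.

Let $k_0=10^4$, and let $c_1,M,\Delta,N_0$, $\varphi_\eta$ and $\|\cdot\|_{I,\eta}$ be as in Lemma \ref{l:approx}. We put $\lambda=C_1a^2$ and $I_0=[-C_2a,C_2a]$, with constants $C_1,C_2$ fixed in Step 4, and
\begin{gather*}
\eta_n=aM^{-n},\qquad\lambda_n=\lambda M^{(1-k_0)n},\qquad r_n=a^{3/2}M^{-k_0n/2},\\
\varepsilon_n=M^{10n}\big(r_n^{1/100}+r_n^{3/4}/a\big).
\end{gather*}
Then $\sum_nM^n\varepsilon_n=o(1)$.

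\emph{Step 1: the patches.} By Proposition \ref{p:deg}(b) and the theorems of Lebesgue and Egorov, the concentric half of $Z_k^\pm$ contains a set of positive measure whose points $z$ satisfy
\begin{equation}\label{leb}
\|\psi_*-\psi^\circ(z_k)\|_{B(z,r),6}\le3\delta
\end{equation}
for all $r$ below a fixed threshold. Here $\|\cdot\|_{D,q}$ is the $L^q$ norm for the normalized measure on $D$. In this set we pick a sequence of points such that the $i$-th has distance at least $c/i$ from all later ones. This is possible for small $c$, because $\sum i^{-2}<\infty$. These points serve, in order, as centres of the patches.

Generation $n\ge1$ is determined by weights
\begin{equation}\label{weights}
c_{kl}\in[0,2\Delta\eta_{n-1}\lambda_{n-1}],\qquad k=1,\dots,5,\qquad s_l:=l\Delta\eta_{n-1}\in I_0 .
\end{equation}
For each nonzero weight and each sign, take the next centre $z\in Z_k^\pm$ and define $r$ by $4c_*\int_{B(z,r)}p_0\dd x=c_{kl}$. The patch is $D=B(z,2r)$, and its core is $B(z,r)$. With $\chi_D=\min\{1,(2-|x-z|/r)^+\}$ we set
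\[
V^n=(1-\chi_D)V^0+\chi_D\big(\pm\eta_n(U^k)^\perp-\xi^{n-1}(s_l)(z)\big)\qquad\text{on }D,
\]
and $V^n=V^{n-1}$ off the new patches. Here $\xi^{n-1}$ is the branch for $V^{n-1}$, constructed in Step 2.

Generation $n$ has at most $CM^n$ patches, of radius at most $Cr_n$. Their centres have distance at least $cM^{-n}$ from all other centres, so all patches are disjoint. Also $\|V^n-V^{n-1}\|_{H^{1/2}}\le CM^nr_n^{1/2}$. Thus $V^n\to V^\infty$ pointwise and in $H^{1/2}(E)$.

\emph{Step 2: the branches.} Let $\Sigma_n$ and $\Sigma_n'$ be the complex neighbourhoods of $[-a^{1/3},a^{1/3}]$ of widths $\eta_n/100$ and $\eta_n/200$. Note that $\Sigma_{n+1}\subset\Sigma_n'$. For $\omega\in[0,1]$ consider the law
\[
\mathbf e=(1-\omega)\dir(V^{n-1}+\xi)+\omega\dir(V^n+\xi).
\]
We claim that \eqref{LS} has a holomorphic solution on $\Sigma_n$, real for real $s$, with
\begin{equation}\label{incr}
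\begin{gathered}
\|\xi-\xi^{n-1}\|+\|\fq-\fq^{n-1}\|_{5/2}\le C\varepsilon_n\eta_n,\\
\|e-e^{n-1}\|_{160}+\|A-A^{n-1}\|_{8/3}+\|\Xi-\Xi^{n-1}\|\le C\varepsilon_n .
\end{gathered}
\end{equation}
The superscript $n$ denotes the values at $\omega=1$. Summing \eqref{incr} over the generations and using Cauchy's estimates gives, on $\Sigma_n'$,
\begin{equation}\label{tel}
\begin{gathered}
\|\xi\|+\|e-e_*\|_{160}+\|A-A_*\|_{8/3}+\|\Xi-\Xi_*\|=o(1),\\
\|\xi'-U\|\le2\delta,\qquad\|\xi''\|+\|\Xi'\|=o(1/a).
\end{gathered}
\end{equation}

Assume \eqref{incr} for the earlier generations. Let $s\in\Sigma_n$, and let $\xi$ lie in a ball of radius $C\varepsilon_n\eta_n$ about $\xi^{n-1}(s)$. Consider a patch $D$ of generation $m\le n$, and write $t=s-s_l$. We have $\|\xi^{n-1}(s_l)-\xi^{m-1}(s_l)\|=o(\eta_m)$. Since $\|\xi^{m-1}(s_l)\|\le Ca$, the oscillation of $\xi^{m-1}(s_l)$ on $D$ is at most $Car_m^\gamma=o(\eta_m)$. Hence, on $D$,
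\begin{equation}\label{shape}
V^n+\xi=(1-\chi_D)(V^0+o(1))+\chi_D\big(\pm\eta_m(U^k)^\perp+tU^k+O(\delta)(\eta_m+|t|)\big).
\end{equation}
There $V^0$ is a positive multiple of $\pm(U^k)^\perp$. So $V^n+\xi$ stays well inside the cone \eqref{cone}, and
\begin{equation}\label{lower}
|V^n+\xi|\ge c\,(1-\chi_D+\eta_m+|t|).
\end{equation}
The law is therefore holomorphic on the ball. Its first and second derivatives in $\xi$ are $O(\eta_m^{-1})$ and $O(\eta_m^{-2})$ on generation $m$, and are bounded off the patches.

The indicator function of generation $m$ has norm at most $C\varepsilon_m\eta_m$ in $\sL^{8/3}$, and at most $C\varepsilon_m$ in $\sL^{160}$. This gives the bounds for $e$ and $A$ in \eqref{incr} throughout the ball. By \eqref{lip}, $I-\Pi\sS\cM$ stays within $o(1)$ of the invertible operator $I-\Pi\sS\cM_*$. By \eqref{diffQ}, the residual of \eqref{LS} at the centre of the ball is at most $C\varepsilon_n\eta_n$. The contraction principle gives the solution, with constants independent of $n$, and \eqref{lip} gives the bound for $\Xi$. This proves the claim.

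\emph{Step 3: the effect of one generation.} We show that
\begin{equation}\label{effect}
\Big|(\Phi^n-\Phi^{n-1})'(s)-\sum_{k,l}c_{kl}\,\varphi_{\eta_n}(s-s_l)X_k\Big|\le C_0\delta\lambda_{n-1}\qquad\text{on }\Sigma_n' .
\end{equation}
Put $\dot e=\dir(V^n+\xi)-\dir(V^{n-1}+\xi)$ and $\varpi=\varpi[e]$. By \eqref{var},
\begin{equation}\label{homot}
(\Phi^n-\Phi^{n-1})'=-c_*\sum_D\int_0^1\!\!\int_D\big[\varpi\psi\,\dot e'+(\varpi\psi)'\dot e\big]p_0\dd x\dd\omega,
\end{equation}
where $D$ runs over generation $n$. Fix $D$ and write $\eta=\eta_n$, $t=s-s_l$ and $\mathsf k=\eta/(\eta^2+|t|^2)$. Let $\mathsf r$ denote any quantity bounded by $C(\eta+|t|)^{-5/6}+o(1/a)$.

On the core, $v=V^n+\xi$ satisfies $(\dir v)'=(v\wedge v')v^\perp(v\cdot v)^{-3/2}$ and
\[
v\wedge v'=v(s_l)\wedge v'(s)+O(|t|^2\sup\|\xi''\|),\qquad v(s_l)=\pm\eta(U^k)^\perp+o(\eta).
\]
On the rest of $D$, \eqref{lower} gives $|\dot e'|\le C/(1-\chi_D+\eta+|t|)$. With \eqref{tel} and \eqref{shape} we obtain
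\begin{equation}\label{edot}
\big\|\dot e'-1_{\rm core}\,\partial_t\dir(\pm\eta(U^k)^\perp+tU^k)\big\|_{D,6}\le C_0\delta\mathsf k+\mathsf r,\qquad\|\dot e'\|_{D,6}\le C_0\mathsf k+\mathsf r .
\end{equation}

To estimate $\varpi$ and $\psi$ on $D$ we use the norms $[\,\cdot\,]_q$ of Lemma \ref{l:camp}. Their constants $C_\delta$ do not depend on $\fc$. Write $e=e_*+\omega1_D\dot e+\check e$. The remainder $\check e$ consists of $\dir(V^0+\xi)-e_*$ and of the contributions of the other patches. On generation $m$ these are bounded, with $s$-derivative $O(\eta_m^{-1})$. Since $\sum_mM^{2m}(M^mr_m)^{1/6}=o(1)$, Lemma \ref{l:camp}(a),(c) gives
\[
[\check e]_q=o(1),\qquad[\check e']_q=o(1/a),\qquad[e]_q\le C_\delta\qquad(q=3,6,12).
\]
For small $\fc$, therefore, $(I-\fc\sP e)^{-1}$ and $\cJ_e^*$ have norm at most $2$ for $[\,\cdot\,]_q$, and the same holds for $e_*$. In particular $[\varpi-1]_q\le C_\delta\fc$ and $[\psi]_q+[\psi_*]_q\le C$. Row by row we have
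\begin{gather*}
\psi-\psi_*=\cJ_e^*\big(\Xi-\Xi_*+\fc\sP^*((e-e_*)\cdot\psi_*)\big),\\
\psi'=\cJ_e^*\big(\Xi'+\fc\sP^*(e'\cdot\psi)\big),\qquad\varpi'=\fc(I-\fc\sP e)^{-1}\sP(e'\varpi).
\end{gather*}
We estimate the terms containing $1_D\dot e$ by Lemma \ref{l:camp}(c), and those containing $\check e$ by Lemma \ref{l:camp}(b). With \eqref{leb} and \eqref{tel} this gives first $\|\psi-\psi_*\|_{D,6}\le C_\delta\fc+o(1)$, and then
\[
\|\psi'\|_{D,3}+\|\varpi'\|_{D,3}\le C_\delta\fc\|\dot e'\|_{D,6}+o(1/a).
\]
Since $\fc$ is small in terms of $\delta$, we conclude that
\begin{equation}\label{psiD}
\|\varpi\psi-\psi^\circ(z_k)\|_{D,3}\le C_0\delta,\qquad\|(\varpi\psi)'\|_{D,2}\le\delta\mathsf k+\mathsf r .
\end{equation}

Now $\sum_\pm\partial_t\dir(\pm\eta(U^k)^\perp+tU^k)=4\varphi_\eta(t)U^k/|U^k|$. By \eqref{edot} and \eqref{psiD}, the two patches with indices $k,l$ contribute $c_{kl}\varphi_\eta(t)X_k$ to \eqref{homot}, with an error of at most $c_{kl}(C_0\delta\mathsf k+\mathsf r)$. The points $s_l$ have spacing at most $\eta$. Hence \eqref{weights} gives
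\[
\sum_lc_{kl}\mathsf k\le C_0\lambda_{n-1},\qquad\sum_lc_{kl}\mathsf r\le\lambda_{n-1}\big(Ca^{1/6}+o(1)\big).
\]
This proves \eqref{effect}. It also shows that, for any choice of the weights,
\begin{equation}\label{total}
|(\Phi^n-\Phi^0)'|\le C_0\lambda\qquad\text{on }[-a^{1/3},a^{1/3}].
\end{equation}

\emph{Step 4: the choice of the weights.} Let $0\le\chi_0\le1$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-\frac52,\frac52]$. Put $\Theta=(\Phi^0)'+\lambda X\mathbf 1$. By Proposition \ref{p:deg}(a), $\Theta'(0)=0$, $\Theta_0(0)=0$ and $\Theta_0(s)\ge cs^2/2$. For $j\ge1$, $\Theta_j(0)$ has the sign of $\phi_j'$. Our target for $\Phi'$ is $\Psi$, defined by
\[
\Psi_0=(1-\chi_0(s/a))\Theta_0,\qquad\Psi_j=\Theta_j+\chi_0(s/2a)\big(|\Theta_j(0)|\,\phi_j'(s/a)-\Theta_j\big).
\]
Then $\|\Psi-\Theta\|_{\R,a}\le Ca^2$, with $C$ independent of $\lambda$. We fix $C_1$ so that $\|X^{-1}(\Psi-\Theta)\|_{\R,a}\le c_1\lambda$, componentwise. We then fix $C_2\ge2N_0+3$ so that $(\Phi_0^0)'$ exceeds the right-hand side of \eqref{total} for $|s|\ge(C_2-2N_0)a$.

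Let $I_n$ be $I_{n-1}$ shortened by $N_0\eta_{n-1}$ at both ends, and let $\mathsf d_n=X^{-1}(\Psi-(\Phi^n)')$. We choose the weights so that
\begin{equation}\label{defect}
\|\mathsf d_n-\lambda_n\mathbf 1\|_{I_n,\eta_n}\le c_1\lambda_n .
\end{equation}
This holds for $n=0$. Suppose it holds for $n-1$. We apply Lemma \ref{l:approx} to the components of $\mathsf d_{n-1}/\lambda_{n-1}$, in the variable $s/\eta_{n-1}$. This gives weights as in \eqref{weights} with
\[
\Big\|(\mathsf d_{n-1})_k-\lambda_n-\sum_lc_{kl}\varphi_{\eta_n}(\cdot-s_l)\Big\|_{I_n,\eta_n}\le\frac{c_1\lambda_n}2 .
\]
By Cauchy's estimates, the error in \eqref{effect} contributes at most $C_0\delta\lambda_{n-1}$ to the norm in \eqref{defect}. This is at most $c_1\lambda_n/2$ for small $\delta$, since $M$, $k_0$ and $c_1$ are absolute constants. So \eqref{defect} holds for all $n$.

By \eqref{incr} and Cauchy's estimates, $\xi^n$, $\fq^n$ and $\Phi^n$ converge in $C^2([-a^{1/3},a^{1/3}])$. The limits $\xi^\infty$, $\fq^\infty$, $\Phi$ solve \eqref{LS} with $e^\infty=\dir(V^\infty+\xi^\infty)$. By \eqref{defect}, $\Phi'=\Psi$ for $|s|\le(C_2-2N_0)a$. By \eqref{total}, $\Phi_0'>0$ on the rest of the interval. This proves (a) and (b), with $\alpha=\Phi_0(0)=o(a)$. Moreover,
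\begin{equation}\label{strict}
\Phi_0\text{ is nondecreasing on }[-a^{1/3},a^{1/3}],\qquad\Phi_0(-3a)<\alpha<\Phi_0(3a).
\end{equation}

\emph{Step 5: proof of (c).} Let $\varepsilon_*\le a^2$. Replacing $e$ on the patches by a selection of $\Dir(V^0+\xi)$ changes $\fq(e)$ by $o(a)$. Proposition \ref{p:deg}(c) then gives $\|\xi-\xi^0(s)\|+|\Phi_0^0(s)|=o(a)$. By Proposition \ref{p:deg}(a), $|s|<a^{1/3}$. So $\zeta=\xi-\xi^\infty(s)$ is defined, $\|\zeta\|=o(1)$ and $\ell(\zeta)=0$.

For $v\ne0$, every element of $\Dir(v+\zeta)$ lies within $2|\zeta|/|v|$ of $\dir v$. We use this and \eqref{lower} on the patches, and Taylor's formula elsewhere. It follows that $e-e^\infty(s)=A_*\zeta+o(1)\|\zeta\|$ in $\sL^{8/3}$. Also $\|e-e_*\|_{160}=o(1)$. By \eqref{diffQ},
\[
\fq(e)-\fq^\infty(s)=\cM_*\zeta+o(1)\|\zeta\|\qquad\text{in }\sL^{5/2}.
\]
Subtracting the equations for $\xi$ and $\xi^\infty(s)$, and using Proposition \ref{p:deg}(b), we get
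\[
\big\|\zeta-\cA\zeta-(\alpha-\Phi_0(s))U-h\big\|\le2\delta\|\zeta\| .
\]
Applying $\Pi$ gives $\|\zeta\|\le C_0\|h\|$, hence the first estimate in (c). Applying $\ell$ gives the second. Finally, $|s|\le3a$ by \eqref{strict} if $\varepsilon_*$ is small.
\end{proof}

\section{\bf Construction of the data and proof of Theorem \ref{thm:main}}\label{s:proof}

We fix $\delta$, $\fc$ and $a$ as in Proposition \ref{p:arc}, and set
\begin{gather*}
\varsigma=\fc/c_*,\qquad\YY^0=\yy^0-\fc\,\bS\cQ(\dir V^0),\\
\YY(s)=\YY^0+\varsigma\,\bS\fq^\infty(s),\qquad\overline\YY=\tfrac12\big(\YY(a)+\YY(-a)\big).
\end{gather*}
The curve $\YY$ is of class $C^2$ on $[-3a,3a]$, with values in $\mathbf C$ and in $\WW$. It is generated by tractions on $E$, so it is smooth in $x$ on $\mathsf A$. Since $\YY(s)=\yy^0+O(\fc)$, we have $|Y_3|\le2$ there. Moreover $Y_3(s)(x^j)=Y_3^0(x^j)+\varsigma\Phi_j(s)$.

\medskip\noindent{\bf Step 1: the data.}
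Let $\rho_1$ be small and $\rho_{n+1}=\exp(-\rho_n^{-2})$. The asperity $A_{n,j}$ is the closed disc of radius $\rho_n$ centred at $x^j+4\rho_n\ii$, and $A_{n,j}'$ is its concentric half. The concentric doubles of these discs are disjoint. By Proposition \ref{p:arc}(b), for small $\rho_1$ the following hold.
\begin{itemize}
\item For $x\in A_{n,j}$, the function $s\mapsto Y_3(s)(x)$ is increasing if $j\le2$ and decreasing if $j\ge3$.
\item For each $n$, the means of $Y_3(a\tau)$ over the four discs $A_{n,j}'$, multiplied by fixed positive constants, satisfy the hypothesis of Lemma \ref{l:herm}.
\end{itemize}
We choose smooth functions $s_n:[0,1]\to[-a,a]$ with
\begin{equation}\label{zig}
\big\|\cI[\YY(s_n)-\overline\YY](t)\big\|_{\mathbf C}\le\tfrac12\exp(-\kappa)\rho_{n+1}\qquad\text{for }0\le t\le1 .
\end{equation}
It suffices to take a fast square wave with values $\pm a$ and to smooth its jumps on a set of small measure.

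We now prescribe the traces on $\GC$ of $\uu_0$ and of $\mathbf f(t)$, $0\le t\le1$.
\begin{itemize}
\item Off the asperities, $u_{0,3}$ is given by \eqref{data}. It equals $\rho_{n+1}$ on $A_{n,j}'$, and is interpolated linearly in the radius on $A_{n,j}\setminus A_{n,j}'$.
\item $f_3=-\chi_*-\sum_{n,j}\chi_{n,j}Y_3(s_n(t))$. Here $\chi_*$ is a cutoff between $B_2$ and $B_3$, and $\chi_{n,j}$ is a rescaled cutoff between $A_{n,j}$ and its double.
\item $u_{0,\T}=0$ and $f_\T=(1+\kappa t)v_*-\overline Y_\T$, where $v_*\in H^{1/2}(\GC;\R^2)$ equals $\varsigma(V^\infty+\alpha U)+\overline Y_\T-Y_\T^0$ on $E$.
\end{itemize}
The terms belonging to $A_{n,j}$ have $H^{1/2}$ norm $O(\rho_n^{1/2})$, and $1_{E^c}d^{1/4}$ is locally in $H^{1/2}$. So these traces belong to $H^{1/2}(\GC)$ and depend continuously on $t$. We lift them to $\WW$ by a bounded linear operator, set $\mathbf f(t)=\mathbf f(1)$ for $t>1$, and put $\FF=b(\mathbf f,\cdot)$. Then \eqref{data} holds.

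Suppose that Problem \ref{prob} has a solution for some $T>0$. We work on an interval $(0,T_0)$, with $T_0\le1$ as in Proposition \ref{p:contact}, and set $\mathbf w=\cI[\yy-\overline\YY]$. By \eqref{duh} and \eqref{zig}, $u_\T=tv_*+w_\T$ and
\begin{equation}\label{gaps}
u_3\ge w_3+\tfrac12\exp(-\kappa)\rho_{n+1}\ \text{ on }A_{n,j},\qquad u_3\le w_3+2\rho_{n+1}\ \text{ on }A_{n,j}' .
\end{equation}

\medskip\noindent{\bf Step 2: the velocity is close to the arc.}
On $E$ we have
\[
\partial_tu_\T=\varsigma(V^\infty+\xi),\qquad\xi:=\alpha U+\varsigma^{-1}(y_\T-Y_\T^0-\kappa w_\T).
\]
After changing $e$ on a $p$-null set, $e\in\Dir(V^\infty+\xi)$ a.e.\ on $E$. Let $m_j=\sum_np(A_{n,j})$, so that $m=\sum_jm_j\le C_0\rho_1$. In the half-space, let $T_j\in\cC$ be the tangential velocity generated by a unit normal force at $x^j$, together with the normal traction on $E$ which cancels its normal velocity there. By reciprocity, $\ell(T_j)=N(x^j)$. We have $\|y_\T^A-\sum_jm_jT_j\|\le C_0(\fc+\rho_1)m$. Hence \eqref{repr} gives
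\[
\xi=\sS\fq(e)+\alpha U+h,\qquad\Big\|\varsigma h-\sum_jm_jT_j+\kappa w_\T\Big\|\le\delta m .
\]
It also gives $\|y_\T\|\le C$, so $\|w_\T\|\le Ct$. Thus $\|h\|\le\varepsilon_*$ if $\rho_1$ and $T_0$ are small; the condition on $\rho_1$ does not depend on the solution.

Put $\mu(t)=m+\|w_\T\|$. By Proposition \ref{p:arc}(c), the measurable function $s(t)=\ell(\xi(t))$ takes values in $[-3a,3a]$, and
\begin{gather}
\|\yy-\YY(s)-\yy^A\|_{\mathbf C}\le C\mu,\label{near}\\
\Big|\varsigma(\Phi_0(s)-\alpha)-\sum_jN(x^j)m_j\Big|\le C_0\delta m+C\|w_\T\| .\label{balance}
\end{gather}
By \eqref{pot} we also have
\begin{equation}\label{yA}
\|y_\T^A\|\le Cm,\qquad\tfrac12Gp_A-Cm\le y_3^A\le2Gp_A+Cm\quad\text{on }\mathsf A .
\end{equation}

\medskip\noindent{\bf Step 3: the asperities carry little force.}
Let $n$ be large. We claim that, at a.e.\ time at which $p(A_{i,j})=0$ for all $i<n$ and all $j$,
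\begin{equation}\label{force}
\mu\le C(\|w_\T\|+\rho_{n+1}),
\end{equation}
with $C$ independent of $n$.

Suppose first that $s(t)\ge s_n(t)$, and let $j\le2$. At $p$-a.e.\ point of $A_{n,j}$, \eqref{oncontact} and monotonicity give $y_3=Y_3(s_n)\le Y_3(s)$. By \eqref{near} and \eqref{yA}, $Gp_A\le C\mu$ at these points, so $p(A_{n,j})\le C\rho_n\mu$. The later asperities carry a total mass of at most $C\rho_{n+1}$, by Proposition \ref{p:contact}. Hence
\[
m_1+m_2\le C(\rho_n\mu+\rho_{n+1}).
\]
Since $s\ge-a$, we have $\Phi_0(s)\ge\alpha$. By \eqref{balance}, Lemma \ref{l:points}(a) and the smallness of $\delta$,
\[
m_3+m_4\le C(m_1+m_2+\|w_\T\|).
\]
These two inequalities give \eqref{force} for large $n$. If $s(t)\le s_n(t)$, then $\Phi_0(s)\le\alpha$, and we exchange the roles of $\{1,2\}$ and $\{3,4\}$.

\medskip\noindent{\bf Step 4: confinement.}
Set
\[
\mathcal E(t)=\int_0^t\mu\dd\tau,\qquad\mathbf z=\cI[\YY(s)-\overline\YY].
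\]
By \eqref{near} and \eqref{yA},
\begin{equation}\label{wz}
\|w_\T\|\le\|\mathbf z\|_{\mathbf C}+C\mathcal E,\qquad w_3\ge-\|\mathbf z\|_{\mathbf C}-C\mathcal E\quad\text{on }\mathsf A .
\end{equation}
The mean of $Gp_A$ over $A_{n,j}'$ is at most $Cm/\rho_n$. Since $u_3\ge0$, the second inequality in \eqref{gaps} shows that the mean of $z_3$ over $A_{n,j}'$ is at least $-C(\rho_{n+1}+\mathcal E/\rho_n)$, for $j=1,\dots,4$. We apply Lemma \ref{l:herm} to the image of the measure $\exp(-\kappa(t-\tau))\dd\tau$ on $(0,t)$ under $\tau\mapsto s(\tau)/a$. For every $C^2$ function $Z$ on $[-3a,3a]$ with values in a Banach space, we obtain
\begin{equation}\label{moments}
\big\|\cI\big[Z(s)-\tfrac12(Z(a)+Z(-a))\big](t)\big\|\le C\|Z\|_{C^2}\Big(\rho_{n+1}+\frac{\mathcal E(t)}{\rho_n}\Big).
\end{equation}
In particular this bounds $\|\mathbf z(t)\|_{\mathbf C}$.

Let $n$ be large, and let $[0,t_n]\subset[0,T_0]$ be the largest interval on which $\mathcal E\le\rho_n^3$. On this interval \eqref{wz} and \eqref{moments} give $w_3\ge-C\rho_n^2$ on $\mathsf A$. For $i<n$ we have $\rho_{i+1}\ge\rho_n$. So, by the first inequality in \eqref{gaps}, $u_3$ has a positive lower bound on $A_{i,j}$, and $p(A_{i,j})=0$. Thus \eqref{force} applies, and with \eqref{wz} and \eqref{moments} it yields
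\[
\frac{\dd\mathcal E}{\dd t}\le C\Big(\rho_{n+1}+\frac{\mathcal E}{\rho_n}\Big)\qquad\text{a.e.\ in }(0,t_n).
\]
By the Gronwall lemma, $\mathcal E(t_n)\le\exp(C\rho_n^{-1}-\rho_n^{-2})<\rho_n^3$. Therefore $t_n=T_0$. Letting $n\to\infty$, we find $\mathcal E\equiv0$ on $[0,T_0]$.

\medskip\noindent{\bf Step 5: conclusion.}
Letting $n\to\infty$ in \eqref{moments}, we see that its left-hand side vanishes for all $t<T_0$. Hence
\[
Z(s(t))=\tfrac12\big(Z(a)+Z(-a)\big)\qquad\text{for a.a.\ }t<T_0 .
\]
The choice $Z(s)=s$ gives $s(t)=0$, and the choice $Z(s)=s^2$ gives $s(t)^2=a^2$. This contradiction shows that Problem \ref{prob} has no solution. The problem is positively homogeneous in $(\uu_0,\FF,\uu,p)$, so the data may be multiplied by any positive number. Theorem \ref{thm:main} is proved. \qed

\appendix
\section{}

We use M.~Riesz's formula for balayage onto a disc, see \cite[Ch.~I, \S6 and Appendix]{landkof}. For $0<\alpha<2$, $|x|>1$ and $y\in E$, let
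\[
P_\alpha(x,y)=\frac{\sin(\pi\alpha/2)}{\pi^2}\Big(\frac{|x|^2-1}{1-|y|^2}\Big)^{\alpha/2}\frac1{|x-y|^2}.
\]
Then
\begin{equation}\label{riesz}
\int_EP_\alpha(x,y)|y-z|^{\alpha-2}\dd y\le|x-z|^{\alpha-2}\quad\text{for }z\in\R^2,\text{ with equality for }z\in E .
\end{equation}
Thus $\mathcal Bu(y)=u(y)+\int_{E^c}P_1(x,y)u(x)\dd x$, defined for $y\in E$ and extended by zero, satisfies $G\mathcal Bu=Gu$ on $E$.

\begin{proof}[Proof of Lemmas \ref{l:punch} and \ref{l:ops}]
For $1<|x|<2$, the integral of $P_1$ over the polar angle is at most
\[
C_0\Big(\frac{d(x)}{d(y)}\Big)^{1/2}\frac1{d(x)+d(y)} .
\]
This kernel is homogeneous of degree $-1$ in $(d(x),d(y))$. By Minkowski's inequality it is bounded on $L^q(d^\alpha)$ whenever
\[
\int_0^\infty\frac{\tau^{1/2-(\alpha+1)/q}}{1+\tau}\dd\tau<\infty,
\]
in particular if
\begin{equation}\label{range}
q/2<\alpha+1<q .
\end{equation}
For $|x|>2$ we have $P_1\le C_0d(y)^{-1/2}|x|^{-1}$. Hence $\mathcal B:L^{4/3}(\R^2)\to L^{4/3}(E)$ is bounded.

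In the half-space, the solution in Lemma \ref{l:punch} is $p=\mathcal B|D|\tilde\varphi$, where $\tilde\varphi$ is a compactly supported extension of $\varphi$. It is unique because $G$ is positive definite on $L^{4/3}$. The pointwise bound follows from $d(x)\le|x-y|$, and $p_0^\circ=\frac2\pi(1-|x|^2)^{-1/2}$.

Since $K=GR$, we have $\mathcal P^\circ=\beta\mathcal BR\,\cdot$. Under \eqref{range}, $d^\alpha$ is a Muckenhoupt $A_q$ weight, so $R$ is bounded on $L^q(d^\alpha)$ \cite[Ch.~V]{stein}. Also $|R\cdot u|\le C_0\|u\|_{L^1}|x|^{-2}$ for $|x|>2$ if $u$ is supported in $E$. So $\mathcal P^\circ$ is bounded on $L^q(E;d^\alpha)$ under \eqref{range}. The three bounds in Lemma \ref{l:ops}(a) correspond to the pairs
\[
(\tfrac43,0),\qquad(q,\tfrac q2-\tfrac9{10}),\qquad(q',\tfrac9{10}(q'-1)),
\]
the last by duality, since $\sP^*$ is the transpose of $\mathcal P$ for Lebesgue measure. The remainders in (a) are smooth in $E$ because $P_1(x,y)$ and the kernel of $R$ are smooth for $x\notin E$, $y\in E$.

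In (b), the traction belongs to $L^{5/2}(E;d^{7/20})\subset L^{4/3}(E)$. H\"older's inequality gives the bound in $C^{0,2\gamma}$, because $|x-\cdot|^{-\frac53(1+2\gamma)}d^{-7/30}$ is integrable on $E$, uniformly in $x$.

The term $\mathbf H$ maps $L^1(E)$ into smooth functions, with norms $O(\fc)$. It is included in all these statements by a Neumann series, which also gives $p_0/p_0^\circ=1+O(\fc)$ and $\bS\to\bS^\circ$. The symmetry of $\sS$ follows from that of $b$.
\end{proof}

The next lemma is a pointwise form of the classical estimate for singular integrals in Campanato spaces \cite{peetre}. Let $Z$ be one of the discs $Z_k^\pm$, of radius $4t_0$. Let $D=B(z,r)$, with $z$ in the concentric half of $Z$ and $r\le t_0$. Write $(u)_B$ for the mean over $B$, and set
\[
o_j(u)=\|u-(u)_{2^jD}\|_{2^jD,q},\qquad[u]_q=\|u\|_q+\sum_{j\ge0,\ 2^jr\le t_0}o_j(u).
\]

\begin{lemma}\label{l:camp}
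For $q\in\{3,6,12\}$ the following hold, with $C_\delta$ independent of $D$ and $\fc$.
\begin{enumerate}
\item[(a)] $\|u\|_{D,q}\le C_\delta[u]_q$ and $[u]_q\le\|u\|_q+C_\delta\|u\|_{C^{0,\gamma}(Z)}$.
\item[(b)] $[uv]_q\le C_\delta(\|u\|_{L^\infty}+[u]_q)[v]_q$ and $[uv]_q\le C_\delta[u]_{2q}[v]_{2q}$.
\item[(c)] $[1_Du]_q\le C_\delta\|u\|_{D,q}$. If $D'\subset\bigcup Z_k^\pm$ is a disc of radius $r'$, then
\[
[1_{D'}u]_q\le C_\delta\|u\|_{L^\infty(D')}\big(r'/\operatorname{dist}(z,D')\big)^{2/q}.
\]
\item[(d)] $[\sP u]_q\le C_\delta[u]_q$ and $[\sP^*u]_q\le C_\delta[u]_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Telescoping the means gives $\|u\|_{2^jD,q}\le C_\delta[u]_q$ for all $j$ in the sum. This yields (a). With the identity $uv-(u)_B(v)_B=u(v-(v)_B)+(v)_B(u-(u)_B)$ it also yields (b). Part (c) is the sum of a geometric series.

For (d), let $\chi\in C_c^\infty(E)$ equal $1$ near $Z$. By Lemma \ref{l:ops}(a), on $Z$ the functions $\sP u-\beta R\cdot(\chi u)$ and $\sP^*u+\beta R(\chi u)$ have $C^{0,\gamma}$ norm at most $C_\delta\|u\|_q$. Here we use that the commutator of $R$ with the smooth function $p_0$ has a kernel $O(|x-y|^{-1})$ with gradient $O(|x-y|^{-2})$, and that $q\ge3$.

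It remains to treat $Rv$ with $v=\chi u$. Split $v-(v)_{2^{j+1}D}$ into its parts inside and outside $2^{j+1}D$. The $L^q$ bound for $R$ and the gradient bound for its kernel give
\[
o_j(Rv)\le C_0\sum_{i\ge1}2^{-i}o_{j+i}(v).
\]
We sum over $j$. The discs of radius larger than $t_0$ contribute at most $C_\delta\|u\|_q$.
\end{proof}

Next, let $\varphi_\eta(t)=\frac12\eta^2(\eta^2+t^2)^{-3/2}$, which has integral $1$. For an interval $I$ set $\|h\|_{I,\eta}=\max_{j\le k_0}\eta^j\sup_I|h^{(j)}|$.

\begin{lemma}\label{l:approx}
There are $c_1>0$, $M\ge2$, $\Delta\in(0,1/M)$ and $N_0\ge1$, depending only on $k_0$, with the following property. Let $I=[-b,b]$ with $b>N_0$, and let $\|h-1\|_{I,1}\le c_1$. Then there are $c_l\in[0,2\Delta]$, for $l\Delta\in I$, such that
\[
\Big\|h-M^{1-k_0}-\sum_lc_l\varphi_{1/M}(\cdot-l\Delta)\Big\|_{I',1/M}\le\frac{c_1}2M^{1-k_0},\qquad I'=[-b+N_0,b-N_0].
\]
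\end{lemma}

\begin{proof}
Cutting off $h-1$ within distance $1$ of $\partial I$, we may assume $\|h-1\|_{\R,1}\le Cc_1$. Let $\omega$ be a real Schwartz function whose Fourier transform equals $1$ near $0$ and has compact support in $\{\hat\varphi_1\ne0\}$. By Wiener's lemma, $\omega=\varphi_1*\tilde\omega$ with $\tilde\omega\in L^1$ and $\int\tilde\omega=1$. Put $\mu=M\tilde\omega(M\cdot)*(h-M^{1-k_0})$. For small $c_1$ we have $0\le\mu\le2$ and $|\mu'|\le1$. The moments of $\omega$ of positive order vanish, so Taylor's formula gives
\[
\|h-M^{1-k_0}-\varphi_{1/M}*\mu\|_{\R,1/M}\le Cc_1M^{-k_0}.
\]
We fix $M$ so that this is at most $\frac{c_1}4M^{1-k_0}$, and set $c_l=\Delta\mu(l\Delta)$. We replace $\varphi_{1/M}*\mu$ by its Riemann sum and drop the terms with $l\Delta\notin I$. The resulting error on $I'$ tends to $0$ in $C^{k_0}$ as $\Delta\to0$ and $N_0\to\infty$, uniformly in $h$ and $b$.
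\end{proof}

Finally, for a function $Z$ on $[-3,3]$ we write $\widetilde Z=Z-\frac12(Z(1)+Z(-1))$.

\begin{lemma}\label{l:herm}
Let $\phi_j$ be given by \eqref{phis}. There are $\varepsilon,C>0$, depending on $a$, with the following property. Assume that $\|\widetilde\psi_j-\widetilde\phi_j\|_{C^2}\le\varepsilon$ for $j=1,\dots,4$. Let $\eta\ge0$, and let $\mathfrak m\ge0$ be a finite measure on $[-3,3]$ with $\int\widetilde\psi_j\dd\mathfrak m\ge-\eta$ for all $j$. Then
\[
\Big\|\int\widetilde Z\dd\mathfrak m\Big\|\le C\eta\|Z\|_{C^2}
\]
for every $C^2$ function $Z$ with values in a Banach space.
\end{lemma}

\begin{proof}
Put $\mathsf H(Z)=(Z(1)-Z(-1),Z'(1),Z'(-1))$. If $\mathsf H(Z)=0$, Taylor's formula gives
\begin{equation}\label{double}
\|\widetilde Z(\tau)\|\le\tfrac12\sup\|Z''\|\,(\tau^2-1)^2 .
\end{equation}
The vectors $\mathsf H(\phi_1),\mathsf H(\phi_2),\mathsf H(\phi_3)$ form a basis of $\R^3$, and $\sum_j\mathsf H(\phi_j)=0$. So for small $\varepsilon$ there are $b_j=1+O(\varepsilon)$ with $\mathsf H(\sum_jb_j\psi_j)=0$. Applying \eqref{double} to $\sum_j(b_j\psi_j-\phi_j)$, we get
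\[
\sum_jb_j\widetilde\psi_j\le-\frac{a^2}2(\tau^2-1)^2 .
\]
Integrating against $\mathfrak m$ gives $\int(\tau^2-1)^2\dd\mathfrak m\le C\eta$ and $|\int\widetilde\psi_j\dd\mathfrak m|\le C\eta$ for each $j$. Now write $Z=\sum_{j\le3}\psi_jZ_j+Z_0$, with constant vectors $Z_1,Z_2,Z_3$ and $\mathsf H(Z_0)=0$, and apply \eqref{double} to $Z_0$.
\end{proof}

\end{document}
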